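\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newenvironment{Proof}{\par\noindent{\it Proof. }}{\hfill$\square$\par\medskip}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mat}[4]{\left[\begin{array}{cc} #1 & #2 \\ #3 & #4 \end{array}\right]}

\begin{document}

\begin{center}
{\large\bfseries Bi-partitions and the Ghys distance}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The {\it Ghys distance} between two Anosov flows is the least number of
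periodic orbits whose removal makes them orbit equivalent. We prove that the
suspensions of two matrices in $SL(2,\Z)$ with traces larger than $2$ are at
distance at most $3$ whenever the matrices differ by a unipotent factor.
In particular the distance from the cat map grows at most logarithmically with
the trace, and it is at most $7$ for every symmetric matrix. This answers a
question of Dehornoy and Shannon: the graph of cyclic words is not coarsely
embedded in the graph of Anosov flows.
\end{abstract}

\section{Introduction}

Goodman \cite{G} and Fried \cite{F2} discovered that Dehn surgery along a
periodic orbit turns a three dimensional Anosov flow into another one.
Christy and Ghys asked which flows are related by such surgeries. Their problem
leads to the {\it Ghys graph}. Its vertices are Anosov flows up to orbit
equivalence, and the distance between two flows is the least number of periodic
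orbits whose removal makes them equivalent.

In this paper we study the distance between the simplest flows, the
suspensions of matrices in $SL(2,\Z)$ with trace larger than $2$.
Every such matrix is conjugate to a word in the letters
\[
X=\mat{1}{1}{0}{1},\qquad Y=\mat{1}{0}{1}{1}
\]
which contains both of them. The shortest word $XY$ is the cat map.
Dehornoy and Shannon \cite{D-S} consider the graph of cyclic words, in which
two words are adjacent if they differ by one letter. They show that adjacent
words give flows at distance at most $3$. They ask for a more accurate
description of the distance between suspensions, and specifically for the
metric properties of the map from the graph of words to the Ghys graph.

We show that this map is not a quasi-isometric embedding, and not even a
coarse embedding. Our main result (Theorem~\ref{main}) is that three periodic
orbits are enough to perform {\it any power of the Dehn twist along any simple
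closed curve} of the torus, provided that the trace stays larger than $2$.
It follows that the distance from $A$ to the cat map is at most
$3+\log_\varphi \tr A$, where $\varphi$ is the golden ratio
(Theorem~\ref{logbound}). It also follows that the distance from $A$ to $B$ is
at most $8k+33$ if $\pm BA^{-1}$ is a product of $k$ unipotent matrices
(Theorem~\ref{unip}).

The last section is devoted to symmetric matrices. All of them, including all
positive powers of the cat map, lie within distance $7$ of the cat map.
Thus the distance admits no unbounded lower estimate in terms of the trace,
the length of the word, or the number of its syllables.
Our estimates are all from above, and we do not decide whether the set of all
suspensions has finite diameter.

The method comes from the work of Siemaszko and Wojtkowski \cite{S-W} on Markov
partitions with two rectangles. They attach an L-shaped fundamental domain,
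a {\it bi-partition}, to a basis of a lattice, they find such bases by a
{\it cutting algorithm}, and they locate the fixed points in the superlattice
$(B-I)^{-1}\Z^2$. We apply these tools with the two eigendirections replaced by
the directions of a fixed point $w$ and of its image $Bw$. The cutting algorithm
then selects the fixed points to be removed, and the bi-partition computes the
first return map of a new cross section.

Several earlier results are close to ours. Minakawa proved that the distance
between two suspensions is finite; his proof is written out in \cite{D-S}.
It adds a pair of pants to the fibre, and our construction reduces to his when
the two parameters $n$ and $p$ of Section~\ref{three} are equal to $1$.
The best estimates known to us are those of \cite{D-S}: the distance from $A$ to
the cat map is at most $2m-4$, where $m$ is the length of the word, and at most
$2\tr A-5$. Tsang \cite{T} proved in much greater generality that twisting along
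a suitable transverse annulus can be achieved by removing finitely many orbits.
Shannon \cite{Sh} found infinitely many genus one sections bounded by two
orbits, and used them to produce loops in the Ghys graph.
Section~\ref{cross} is a form of Fried's theory of cross sections \cite{F1},
\cite{F2}, adapted to our needs.

\section{Cross sections of a suspension}\label{cross}

Let $\HH$ be the set of matrices in $SL(2,\Z)$ with trace larger than $2$.
A matrix $B\in\HH$ acts on $\T^2=\R^2/\Z^2$ with $\tr B-2$ fixed points,
and we denote its suspension flow by $\Phi_B$. Orbit equivalences are required
to preserve the direction of the orbits.

\begin{definition}\rm
For $A,B\in\HH$ the {\it distance} $\dist(A,B)$ is the least $k$ such that
$\Phi_A$ and $\Phi_B$ become orbit equivalent after the removal of $k$ periodic
orbits from each of them.
\end{definition}

The distance depends only on the conjugacy classes in $GL(2,\Z)$.

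Fix $B\in\HH$ and a finite set $P$ of its fixed points. Let $\sigma$ be an integer
combination of oriented segments with rational directions and with endpoints in
$P$. We denote its support by $|\sigma|$, and we assume that
\[
\partial\sigma=\sum_{z\in P}m(z)\,z,\qquad m(z)\neq0 .
\]
Suppose that $\sigma-B\sigma$ is the boundary of an integer $2$-chain, for one of
the two orientations of $\T^2$. We regard this chain as an integer valued
function $F$, which is locally constant outside $|\sigma|\cup B|\sigma|$.

Let $z$ be any fixed point of $B$. A ray of $\sigma$ issuing from $z$ and its
image lie in the same quadrant between the eigendirections, and the jumps of $F$
across them cancel. Hence near $z$ the function $F$ has the same value on all four
separatrices. We denote this value by $l(z)$.

\begin{definition}\rm\label{adm}
The pair $(\sigma,F)$ is {\it admissible} if

(i) $\T^2\setminus|\sigma|$ is connected, and some segment of $\sigma$ has
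multiplicity $1$,

(ii) $F\geq1$,

(iii) $l(z)$ divides $m(z)$ for every $z\in P$.
\end{definition}

Let $\Omega$ be the open set where $F=1$. For two closed curves in general position
we denote by $\gamma\cdot\gamma'$ their algebraic intersection number, and by
$\langle\gamma,\gamma'\rangle$ the part of it contributed by the crossings which lie
in $\Omega$.

\begin{proposition}\label{section}
For an admissible pair there is $R\in\HH$ with the following properties.

(a) The flow $\Phi_B$ without the orbits of $P$ is orbit equivalent to $\Phi_R$
without the same number of periodic orbits. The orbit of $z\in P$ is replaced by an
orbit of $R$ of period $l(z)$.

(b) The number of fixed points of $R$ is the number of fixed points $z$ of $B$ with
$l(z)=1$.

(c) There is an embedding $\iota$ of $\T^2\setminus|\sigma|$ into the suitably oriented
torus of $R$, such that for closed curves $\gamma,\gamma'$ in $\T^2\setminus|\sigma|$
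\[
\iota\gamma\cdot\iota\gamma'=\gamma\cdot\gamma',\qquad
R\,\iota\gamma\cdot\iota\gamma'=\langle B\gamma,\gamma'\rangle .
\]
\end{proposition}

\begin{Proof}
Replace each point of $P$ by its circle of directions. We get a compact surface on
which $B$ acts, and the intersection with $\sigma$ defines an infinite cyclic cover
$\widetilde T$ of this surface. Over the complement of $|\sigma|$ the cover consists of
sheets, whose points we write as $(z,j)$, $j\in\Z$. The deck transformation is
$\tau(z,j)=(z,j+1)$. By (i) the cover is connected. We number the sheets so that $j$
jumps across $\sigma$ in the same way as $F$. Then the formula
\[
\widetilde B(z,j)=(Bz,\ j+F(Bz))
\]
extends by continuity to a homeomorphism of $\widetilde T$ commuting with $\tau$.

Choose a continuous function $u$ on $\widetilde T$ with $u\circ\tau=u+1$.
The difference $u(z,j)-j$ is bounded, so by (ii) we have
$u\circ\widetilde B^k\geq u+k-C$ with a constant $C$. Replacing $u$ by the average of
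$u,u\circ\widetilde B,\dots,u\circ\widetilde B^{k-1}$ for some $k>C$, we may assume
that $u\circ\widetilde B>u$. Extend $u$ linearly along the orbits to the suspension of
$\widetilde B$. The extension increases from $-\infty$ to $+\infty$ on every orbit.
Its zero set is therefore homeomorphic to
\[
S=\widetilde T/\widetilde B ,
\]
and it projects to a global cross section of the flow $\Phi_B$ blown up along the
orbits of $P$. So $S$ is a compact, connected, oriented surface, and the first return
map is induced by $\tau^{-1}$.

Collapse each boundary circle of $S$ to a point. By a theorem of Fried \cite{F2},
the first return map becomes conjugate to a pseudo-Anosov homeomorphism $R$ of the
closed surface, whose invariant foliations come from those of $B$. Let us count the
prongs. The circle at $z\in P$ is covered in $\widetilde T$ by $|m(z)|$ lines, and
$\widetilde B$ shifts the lifts of each separatrix by $l(z)$ sheets. Hence $S$ has
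$\gcd(m(z),l(z))$ boundary circles over $z$, permuted cyclically by $\tau$, and
altogether $2l(z)$ stable prongs end on them. By (iii) there are $l(z)$ circles with two
prongs each. Thus the foliations have no singularities, the closed surface is a torus,
and $R$ is conjugate to a linear hyperbolic map. It preserves the orientations of both
foliations, so that $R\in\HH$. This proves (a).

A point $\tilde z$ lying over $z\notin P$ gives a fixed point of $R$ if and only if
$\widetilde B^k\tilde z=\tau\tilde z$ for some $k$. Along a short piece of the stable
leaf of $z$, the map $\widetilde B^k$, $k\geq 1$, raises the number of the sheet by a
sum of $k$ values of $F$. So the condition means that $k=1$ and $l(z)=1$. Together with
(a) this gives (b).

By (ii) the open sheet number $0$ embeds in $S$, and this defines $\iota$. For the same
reason the points $(z,0)$ and $(z',1)$ have the same image in $S$ if and only if
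$z'=Bz$ and $F(z')=1$. Hence
$\iota\gamma\cdot\tau\iota\gamma'=\langle B\gamma,\gamma'\rangle$, which is (c) because
$R=\tau^{-1}$.
\end{Proof}

In the usual terminology $S$ is a Birkhoff section of genus one, bounded by the
orbits of $P$.

\section{Three fixed points}\label{three}

In this section and the next one we fix
\[
A=\mat{a}{b}{q}{d}\in\HH,\qquad B=X^nA,\qquad n\geq1,\quad q\geq1 ,
\]
and we construct an admissible pair for $B$. Put $t=\tr A-2\geq 1$. Then
$\tr B-2=t+nq$, and $\det A=1$ reads
\begin{equation}\label{det}
t=bq-(a-1)(d-1).
\end{equation}
Let $c=(1,0)$ and $c'=(0,1)$. We call the second coordinate of a point $z\in\R^2$ its
{\it height} $h(z)$. The vector
\[
w=(B-I)^{-1}c=\frac{(1-d,\ q)}{t+nq}
\]
projects to a fixed point of $B$, and $Bw=w+c$. Its height is $\eta=q/(t+nq)$.

We use the basis $\{w,Bw\}$, and we write $[\xi,\zeta]$ for $\xi w+\zeta Bw$. Then
\[
h=\eta(\xi+\zeta),\qquad c=[-1,1],\qquad
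v:=c'-nw=\left[\frac{a-1}{q},\frac{d-1}{q}\right].
\]
Let $K$ be the open quadrant $\xi>0,\ \zeta>0$. Since the eigenvalues of $B$ are
positive, $K$ lies between two consecutive separatrices. Hence the stable line passes
through the sector $\xi>0>\zeta$.

The lattice $\Lambda=\Z c+\Z v$ consists of lifts of fixed points of $B$. We call the
set $kv+\Z c$ its $k$-th {\it row}. On this row $\xi+\zeta=kt/q$. For $u=ic+kv$ we put
$\bar u=(i,k)\in\Z^2$, so that
\begin{equation}\label{bar}
u=\bar u-nk\,w=X^n\bar u-nk\,Bw .
\end{equation}
Every row with $kt>q$ meets $K$.

\begin{definition}\rm
We denote by $p$ the least $k\geq1$ for which the $k$-th row meets $K$, and we put
$J=np$. The matrix $A$ is {\it exceptional} if $t=q$ and $d\equiv1 \pmod q$.
\end{definition}

Until the end of this section we assume that $A$ is not exceptional.

\begin{lemma}\label{generic}
For $1\leq k<p$ neither of the coordinates $\xi,\zeta$ of $kv$ is an integer.
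Moreover $(p-1)t<q$.
\end{lemma}

\begin{Proof}
Suppose that $q$ divides one of the numbers $k(a-1)$, $k(d-1)$. By \eqref{det} it divides
their sum $kt$, and hence both of them. The $k$-th row then consists of the integer points
on the line $\xi+\zeta=kt/q$. It misses $K$, so $kt=q$. Consequently $a-1=t\alpha$ and
$d-1=t\beta$ with integers $\alpha+\beta=1$, and $v=[\alpha/k,\beta/k]$.
By \eqref{det} we have $1=bk-t\alpha\beta$, so $\alpha$ and $\beta$ are prime to $k$.

If $k\geq2$, the fractional parts of the coordinates of $(k-1)v$ are nonzero multiples
of $1/k$. Their sum is at most $2-2/k$ and it is congruent to $(k-1)/k$ modulo $1$, so it
is equal to $(k-1)/k$. These fractional parts are then the coordinates of a point of $K$ in
the row $k-1$, which is impossible. Hence $k=1$ and $A$ is exceptional, a contradiction.

Finally, a row with $\xi+\zeta\geq1$ whose points have noninteger coordinates meets $K$.
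This gives the last claim.
\end{Proof}

Our three fixed points are
\[
x=w,\qquad y=0,\qquad y'=-Jw\equiv pv \pmod{\Z^2}.
\]
They lie on the segment $I_0$ which joins $-Jw$ to $w$.

\begin{lemma}\label{arc}
The segment $I_0$ projects one-to-one into $\T^2$.
\end{lemma}

\begin{Proof}
Otherwise $sw=\bar u$ for some $0<s\leq J+1$ and some $u\in\Lambda$ in a row $k\geq1$.
By \eqref{bar} we have $u=[s-nk,0]$, so $k\geq p$ by Lemma~\ref{generic}. Since
$0<kt/q=s-nk\leq 1-n(k-p)$, we get $k=p$ and $u=[\xi,0]$ with $0<\xi\leq1$.
The $p$-th row then consists of the points $[\xi-i,i]$, and it misses $K$.
This contradicts the definition of $p$.
\end{Proof}

Let $\sigma_1$ be the segment from $0$ to $w$, and $\sigma_2$ the segment from $0$ to
$-Jw$. We put
\[
\sigma=J\sigma_1+\sigma_2,\qquad m(x)=J,\quad m(y)=-(J+1),\quad m(y')=1 .
\]
Consider the triangle $\Delta_1$ with the vertices $0,\,w,\,-c$, and the triangle
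$\Delta_2$ with the vertices $0,\,-Jw,\,Jc$. These orderings give them the same
orientation. If $\gamma_0$ is the closed curve through $y$ in the direction of $c$, then in
the torus
\[
\partial\Delta_1=\sigma_1-B\sigma_1+\gamma_0,\qquad
\partial\Delta_2=\sigma_2-B\sigma_2-J\gamma_0 .
\]
Hence $\sigma-B\sigma$ is the boundary of
\[
F(z)=1-\frac{np(p-1)}{2}+\sum_{\lambda\in\Z^2}
\left(J\,{\bf 1}_{\Delta_1}+{\bf 1}_{\Delta_2}\right)(z+\lambda).
\]

To evaluate $F$ we introduce, for $z=[\xi,\zeta]$ with noninteger coordinates,
\[
N(z)=\lfloor\xi\rfloor+\lfloor\zeta\rfloor+1,\qquad N^+(z)=\max\{N(z),0\}.
\]
The number of integers $i$ with $z\in K+ic$ is $N^+(z)$. Further
\[
N(-z)=-N(z),\qquad N(z+w)=N(z)+1,\qquad |N(z)-\xi-\zeta|<1 .
\]

\begin{lemma}\label{formula}
For almost every $z$ with $0<h(z)<1$
\begin{equation}\label{F}
F(z)=1+J\,{\bf 1}_{\{N(z)=0\}}+\sum_{k=1}^{p-1}N(z-kv)+N^+(z-pv),
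\end{equation}
and each term $N(z-kv)$ of the sum is at least $-1$.
\end{lemma}

\begin{Proof}
The translates of $\Delta_1$ which meet the strip $0<h<1$ are $\Delta_1+ic$. They fill the
part of the strip where $N=0$.

The triangle $\Delta_2$ is the part of $K-Jw$ where $h<0$. So $z$ lies in
$\Delta_2+kc'+ic$ if and only if $k\geq1$ and $z\in K+kc'-Jw+ic$. Since
$kc'-Jw=kv-n(p-k)w$, for a given $k\geq1$ the number of such $i$ is
\[
\max\{N(z-kv)+n(p-k),\ 0\}.
\]
For $k>p$ this is zero, because $kc'-Jw$ has height $k-np\eta>1$. For $k=p$ it is
$N^+(z-pv)$. For $k<p$ the sum of the coordinates of $z-kv$ exceeds $-kt/q>-1$. Hence
$N(z-kv)\geq-1$, and the maximum is its first argument. The terms $n(p-k)$ add up to
$np(p-1)/2$.
\end{Proof}

\begin{proposition}\label{admissible}
The pair $(\sigma,F)$ is admissible, and
\[
l(x)=p,\qquad l(y)=J+1,\qquad l(y')=1 .
\]
Up to its boundary, $\Omega$ is the projection of the set
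\[
\widetilde\Omega=(K+\Z c)\setminus\bigcup_{k=1}^{p}(K+kv+\Z c),
\]
which lies in the strip $0<h<1$.
\end{proposition}

\begin{Proof}
Condition (i) follows from Lemma~\ref{arc}. Let $0<h(z)<1$, so that $N(z)\geq0$.
If $N(z)=0$, then $F(z)\geq1+J-(p-1)\geq2$. If $N(z)>0$, we may assume that $z\in K$.
Should $N(z-kv)$ be negative for some $1\leq k<p$, the $k$-th row would contain a point of
$z+K\subset K$. So all terms in \eqref{F} are nonnegative. This proves (ii), and it shows
that $F(z)=1$ exactly on $\widetilde\Omega$. On this set $N(z-v)\leq0$, hence
$\xi+\zeta<1+t/q$ and $h<(q+t)/(t+nq)\leq1$.

The segments of $\sigma$ and $B\sigma$ are parallel to the axes $\xi,\zeta$. So $l$ can be
computed at any fixed point by moving it by $s=[\varepsilon,-\varepsilon/2]$, with a small
$\varepsilon>0$. We have $N(s)=0$. For $1\leq k<p$ the $k$-th row has positive height and
misses $K$, so $N(kv)=0$, and by Lemma~\ref{generic} also $N(s\pm kv)=0$. Since the $p$-th
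row meets $K$, we have $N(s+pv)>0$ and $N(s-pv)<0$. Now \eqref{F} gives
\[
F(s)=1+J,\qquad F(w+s)=1+(p-1),\qquad F(pv+s)=1 .
\]
In the last case the formula applies because $h(pv)=pt/(t+nq)<1$ by
Lemma~\ref{generic}. As $J=np$, condition (iii) follows.
\end{Proof}

\section{The first return map}\label{return}

It remains to identify the matrix $R$ given by Proposition~\ref{section}.

\begin{theorem}\label{main}
If $A,B\in\HH$ and $BA^{-1}$ is unipotent, then
\[
\dist(A,B)\leq3 .
\]
More precisely, $\Phi_A$ and $\Phi_B$ are orbit equivalent in the complement of at most
three periodic orbits, which can be chosen so that the orbit of the fixed point $0$ is
among them in both flows.
\end{theorem}

We may assume that $A\neq B$ and $\tr B\geq\tr A$. After a conjugation in $GL(2,\Z)$ we have
$B=X^nA$ with $n\geq1$. The lower left entry $q$ of the hyperbolic matrix $A$ is not zero,
and $\tr B-\tr A=nq$. So $q\geq1$, and we are in the setting of Section~\ref{three}.
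There are three cases:

Case 1: $A$ is not exceptional and $p\geq2$,

Case 2: $A$ is not exceptional and $p=1$,

Case 3: $A$ is exceptional.

The first two are covered by the following lemma. We keep the name $I_0$ for the projection of
this segment.

\begin{lemma}\label{pairing}
In Cases 1 and 2 there is a sign $\epsilon$ such that, for all closed curves
$\gamma$ in $\T^2\setminus BI_0$ and $\gamma'$ in $\T^2\setminus I_0$,
\[
\langle\gamma,\gamma'\rangle=\epsilon\,(X^{-n}\gamma)\cdot\gamma' .
\]
\end{lemma}

\begin{Proof}
By Lemma~\ref{arc} we have $H_1(\T^2,I_0)=\Z^2$. A path whose lift runs from
$I_0+\lambda_1$ to $I_0+\lambda_2$ has the class $\lambda_2-\lambda_1$, and this class determines
its intersection number with every closed curve which avoids $I_0$. The same holds for $BI_0$.
The boundary of $\Omega$ lies in $I_0\cup BI_0$, so $\gamma\cap\Omega$ is a cycle relative to
$I_0$. We have to show that its class is $\pm X^{-n}\gamma$, with a sign independent of
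$\gamma$.

We will use the following consequence of \eqref{bar}.

\smallskip
\noindent($*$) {\it If $u\in\Lambda$ is in one of the rows $0,\dots,p$, then the segment from $u$
to $u+w$ lies on $I_0+\bar u$, and the segment from $u$ to $u+Bw$ lies on $BI_0+X^n\bar u$.}
\smallskip

In Case 1 we show that $\Omega$ is a bi-partition for the lattice $\Lambda$. By
Lemma~\ref{generic} the rows $1,\dots,p-1$ miss the closure of $K$. So the first row contains
two consecutive points
\[
e=[e_1,-e_2],\qquad f=[-f_1,f_2],\qquad 0<e_1,e_2,f_1,f_2<1 ,
\]
and they form a basis of $\Lambda$. We run the cutting algorithm of \cite{S-W}: as long as
$e+f$ is in a row below $p$, it replaces that one of $e,f$ which is on the same side of $K$.
The four inequalities persist. At each stage every point of $\Lambda\cap K$ is a combination of
$e$ and $f$ with positive integer coefficients, so the row of $e+f$ never exceeds $p$. When the
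algorithm stops, the point
\[
g=e+f=[g_1,g_2]
\]
is in the row $p$, and it must be the point of that row which lies in $K$.

Let $H$ be the rectangle $0<\xi<e_1$, $0<\zeta<f_2$ with the closed quadrant $\overline K+g$
removed, Fig.~1.
\begin{figure}[h]
\centering
\setlength{\unitlength}{1mm}
\begin{picture}(90,60)(-25,-14)
\thinlines
\put(-18,38){\line(1,0){18}}
\put(48,-10){\line(0,1){10}}
\thicklines
\put(0,0){\line(1,0){48}}
\put(48,0){\line(0,1){28}}
\put(30,28){\line(1,0){18}}
\put(30,28){\line(0,1){10}}
\put(0,38){\line(1,0){30}}
\put(0,0){\line(0,1){38}}
\put(0,0){\circle*{1.5}}\put(-4,-4){$0$}
\put(48,-10){\circle*{1.5}}\put(50,-11){$e$}
\put(-18,38){\circle*{1.5}}\put(-23,37){$f$}
\put(30,28){\circle*{1.5}}\put(26,24){$g$}
\put(19,14){$H$}
\put(22,-5){$s_0$}\put(38,30){$s_g$}\put(13,40){$s_f$}
\end{picture}

Fig. 1. The hexagon $H$ in the coordinates $\xi,\zeta$.
\end{figure}
Up to boundaries, $H$ is the part of $K$ not covered by $K+e$, $K+f$ and $K+g$. Let
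$u=\alpha e+\beta f$ be another point of the rows $1,\dots,p$. Its coefficients are neither both
positive nor both nonpositive. If $\alpha\geq1$ and $\beta\leq0$, then $\xi(u)\geq e_1$.
If $\beta\geq1$ and $\alpha\leq0$, then $\zeta(u)\geq f_2$. In both cases $K+u$ misses $H$.
Hence $\widetilde\Omega=H+\Z c$, and since $e_1<1$ the hexagon $H$ projects one-to-one onto
$\Omega$.

By ($*$) the sides $s_0,s_g,s_f$ of $H$ lie on $I_0$, $I_0+\bar g$, $I_0+\bar f$. The other three
sides lie on $BI_0$, $BI_0+X^n\bar e$ and $BI_0+X^n\bar g$. Oriented counterclockwise, the sides
$s_0,s_g,s_f$ therefore have in $H_1(\T^2,BI_0)$ the classes
\[
X^n\bar e,\qquad X^n(\bar g-\bar e)=X^n\bar f,\qquad -X^n\bar g .
\]
The curve $\gamma$ enters and leaves $H$ only through these three sides. Up to a common sign,
the number of exits minus the number of entries through a side $s$ is $\gamma\cdot s$.
So, with $\gamma^*=X^{-n}\gamma$, the class of $\gamma\cap\Omega$ is
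\[
\pm\left((\gamma^*\cdot\bar f)\,\bar g-(\gamma^*\cdot\bar g)\,\bar f\right)
=\pm(\bar g\cdot\bar f)\,\gamma^* .
\]
Since $\{\bar g,\bar f\}$ is a basis of $\Z^2$, this is $\pm\gamma^*$.

In Case 2 choose a point $g\in K$ in the first row. The set $\widetilde\Omega$ is the region
between the staircase which bounds $K+\Z c$ and the translate of this staircase by $g$. So $\Omega$ is
an annulus whose core has the class $c$. Each of its two boundary curves consists of one side on
$I_0$ and one side on $BI_0$. Let $\kappa$ and $\kappa'$ be the translates of the segment from $0$
to $g$ by $\varepsilon w$ and by $\varepsilon Bw$, for a small $\varepsilon>0$. They are disjoint
arcs crossing the annulus. By ($*$) the arc $\kappa$ has the class $\bar g$ relative to $I_0$, and
$\kappa'$ has the class $X^n\bar g$ relative to $BI_0$.

In the homology of the annulus relative to its two sides on $I_0$ we can write
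$\gamma\cap\Omega=\alpha c+\beta\kappa$. Intersecting with the core and with $\kappa'$ we get
\[
\beta\,\bar g\cdot c=\gamma\cdot c=\gamma^*\cdot c,\qquad
\alpha\,c\cdot\bar g=\gamma\cdot X^n\bar g=\gamma^*\cdot\bar g .
\]
Since $\{c,\bar g\}$ is a basis of $\Z^2$, the class $\alpha c+\beta\bar g$ of $\gamma\cap\Omega$ is
$\gamma^*$.
\end{Proof}

\noindent{\it Proof of Theorem~\ref{main}.}
In Cases 1 and 2 the set $\T^2\setminus I_0$ is a torus with one hole, so by
Proposition~\ref{section}(c) the embedding $\iota$ is an isomorphism on homology. By
Lemma~\ref{pairing}
\[
R\,\iota\gamma\cdot\iota\gamma'=\epsilon\,(X^{-n}B\gamma)\cdot\gamma'
=\epsilon\,A\gamma\cdot\gamma' .
\]
Hence $R$ is conjugate to $\epsilon A$. Both $R$ and $A$ have positive trace, so $\epsilon=1$.

In Case 3 a conjugation by a power of $X$ gives $d=1$, $a=q+1$, $b=1$. Then $v=w$ and
$c'=(n+1)w$. We define $\sigma$ and $F$ as before, using the values $p=1$ and $J=n$.
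Now $I_0$ projects onto a simple closed curve, the points $x$ and $y'$ coincide, and
$m(x)=n+1=-m(y)$. The proof of Lemma~\ref{formula} is unchanged, and it gives
\[
F(z)=1+n\,{\bf 1}_{\{N(z)=0\}}+N^+(z-w),\qquad 0<h(z)<1 .
\]
Thus $F\geq1$, the set $\Omega$ is the projection of the square $0<\xi,\zeta<1$, and
\[
l(y)=n+1,\qquad l(jw)=j\quad\text{for }1\leq j\leq n .
\]
In particular the pair is admissible.

Let us count the fixed points with $l=1$. The matrix $B-I$ takes the lattice of lifts of fixed points
onto $\Z^2$, and it takes $w,Bw$ to the primitive vectors $c,Bc$, which span a parallelogram of area
$q$. So $\Omega$ contains $q-1$ fixed points, and the only fixed points on $I_0\cup BI_0$ are the
multiples of $w$. Among the latter only $x$ has $l=1$. By Proposition~\ref{section}(b) the map $R$ has
$q$ fixed points, hence $\tr R=q+2=\tr A$.

Let $\gamma$ be the closed curve $\zeta=1/2$. Each of the curves $\gamma$ and $B\gamma$ crosses the
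square $\Omega$ once, parallel to one of the two axes. So $R\,\iota\gamma\cdot\iota\gamma=\pm1$, and
$\{\iota\gamma,R\,\iota\gamma\}$ is a basis. Likewise $\{c',Ac'\}$ is a basis, because $b=1$. Thus $R$
and $A$ are conjugate in $GL(2,\Z)$ to the same companion matrix.

In all three cases the estimate now follows from Proposition~\ref{section}(a). Moreover $l(y')=1$, so
the orbit of $y'$ is replaced by the orbit of a fixed point of $A$. The translation by a fixed point
commutes with the automorphism, so we may assume that this fixed point is $0$ in both tori.
\hfill$\square$
\medskip

For example, let
\[
A=\mat{-1}{-1}{5}{4},\qquad B=XA=\mat{4}{3}{5}{4}=YX^3Y .
\]
The matrix $A$ is conjugate to the cat map. Here $v=[-\frac25,\frac35]$ and $p=2$. The fixed points
$x,y,y'$ of $B$ are replaced by orbits of the cat map with the periods $2,3,1$.

\section{Distances between suspensions}\label{distances}

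\begin{definition}\rm
Two matrices in $\HH$ are joined by a {\it step} if they are conjugate in $GL(2,\Z)$ to matrices
$A,B$ with $BA^{-1}$ unipotent.
\end{definition}

Inserting a power of $X$ or of $Y$ anywhere in a product is a step, as long as both products belong to
$\HH$. The next lemma saves one orbit at each step; a similar saving appears in \cite{D-S}.

\begin{lemma}\label{chain}
If $A$ and $B$ are joined by a chain of $k$ steps, then $\dist(A,B)\leq2k+1$.
\end{lemma}

\begin{Proof}
Compose the equivalences given by Theorem~\ref{main}. The orbit of $0$ is removed in all of them, and
each step requires at most two other orbits.
\end{Proof}

\begin{theorem}\label{logbound}
Let $A$ be conjugate to $X^{a_1}Y^{b_1}\cdots X^{a_r}Y^{b_r}$, with all exponents positive. Then
\[
\dist(A,XY)\leq 2r+3\leq3+\log_\varphi\tr A .
\]
\end{theorem}

\begin{Proof}
Deleting $X^{a_2},\dots,X^{a_r}$ one at a time, we reach a word $X^{a}Y^{b}$ in $r-1$ steps. At most two
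more steps lead to $XY$. This gives the first inequality. The second one holds because
$\tr A\geq\tr(XY)^r>\varphi^{2r}$.
\end{Proof}

A general product of unipotent matrices may leave $\HH$, so we need to deal with negative traces. For a
hyperbolic $G\in SL(2,\Z)$ let $G_+$ be that one of $\pm G$ which belongs to $\HH$.

\begin{lemma}\label{flip}
If $G,G'\in SL(2,\Z)$ are hyperbolic and $G'G^{-1}$ is unipotent, then $G_+$ and $G'_+$ are joined by
at most four steps.
\end{lemma}

\begin{Proof}
If the traces have the same sign, one step is enough. Otherwise we may assume that $G\in\HH$,
$-G'\in\HH$, $G'=X^nG$, and that the lower left entry $q$ of $G$ is positive. Let $a,d$ be the diagonal
entries of $G$. Conjugating $-G'$ by $\operatorname{diag}(1,-1)$ we get a matrix with the same entry $q$,
whose diagonal is congruent to $(-a,-d)$ modulo $q$.

Two matrices in $\HH$ with the same lower left entry $q$ and with congruent diagonals have the form $M$
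and $X^iMX^j$, so they are joined by at most one step. This settles the case $q=1$. For $q\geq2$ let
$0<a_0,d_0<q$ be the residues of $a,d$, and put
\[
b_0=\frac{a_0d_0-1}{q},\qquad b_1=\frac{(q-a_0)(q-d_0)-1}{q},
\]
\[
Z=\mat{a_0-b_0}{b_0}{b_1}{d_0-b_0},\qquad
Z'=\mat{d_0-b_0}{b_1}{b_0}{a_0-b_0}.
\]
These matrices have nonnegative entries, and
\[
YZY=\mat{a_0}{b_0}{q}{d_0},\qquad YZ'Y=\mat{q-a_0}{b_1}{q}{q-d_0}.
\]
So $G_+$ is within one step of $XYZY$, and $G'_+$ is within one step of $XYZ'Y$. The former is conjugate
to $ZYXY$. Exchanging the two coordinates takes the latter to $YXZX$, which is conjugate to $ZXYX$.
The chain $ZYXY,\ ZXYXY,\ ZXYX$ completes the proof.
\end{Proof}

\begin{theorem}\label{unip}
If $A,B\in\HH$ and $BA^{-1}=\pm T_k\cdots T_1$ with unipotent $T_j\in SL(2,\Z)$, then
\[
\dist(A,B)\leq8k+33 .
\]
\end{theorem}

\begin{Proof}
Put $G_0=A$ and $G_j=T_jG_{j-1}$, so that $G_k=\pm B$. The upper left entry of $U^{-1}G_jU$ is a nonzero
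polynomial function of $U\in SL(2,\R)$, and $SL(2,\Z)$ is Zariski dense in this connected group. So after a
common conjugation we may assume that all $G_j$ have nonzero upper left entries. Then $|\tr X^iY^iG_j|$ grows
like $i^2$. Since $G_0$ and $G_k$ are hyperbolic, $|\tr Y^iG_0|$ and $|\tr Y^iG_k|$ grow like $i$. Hence for a large
$i$ all the matrices
\[
G_0,\ \ Y^iG_0,\ \ X^iY^iG_0,\ \ X^iY^iG_1,\ \dots,\ X^iY^iG_k,\ \ Y^iG_k,\ \ G_k
\]
are hyperbolic, and consecutive ones differ by a unipotent factor. By Lemma~\ref{flip} the matrices $A$ and $B$
are joined by at most $4(k+4)$ steps. It remains to apply Lemma~\ref{chain}.
\end{Proof}

\section{Symmetric automorphisms}\label{symmetric}

Let $\mathcal S=\mat{0}{-1}{1}{0}$. For $U\in SL(2,\Z)$ we have $U^T=\mathcal S U^{-1}\mathcal S^{-1}
=\mathcal S^{-1}U^{-1}\mathcal S$. So the symmetric matrices are those reversed by $\mathcal S$; this is the
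symmetry of order $4$ in the classification of \cite{S-W}.

\begin{theorem}\label{sym}
If $A\in\HH$ is symmetric, then $\dist(A,XY)\leq7$.
\end{theorem}

\begin{Proof}
The matrix $A$ is positive definite, and we may assume that its off-diagonal entry $b$ is positive. Since
$\det A=1$, one of the diagonal entries is at most $b$. Hence one of the matrices $X^{-1}A(X^{-1})^T$,
$Y^{-1}A(Y^{-1})^T$ has a smaller nonnegative off-diagonal entry. By induction $A=UU^T$ for a nonempty word $U$
in $X$ and $Y$.

Consider the sequence
\[
UU^T,\qquad UY^2U^T,\qquad X^3UY^2U^T,\qquad X^3\mathcal S=\mat{3}{-1}{1}{0}.
\]
The first three matrices are words containing both letters, and they are joined by two steps. Further
\[
UY^2U^T=U\,(Y^2\mathcal S^{-1})\,U^{-1}\,\mathcal S,\qquad Y^2\mathcal S^{-1}=\mat{0}{1}{-1}{2},
\]
and the last matrix is unipotent. So the third and the fourth matrix are also joined by a step. Finally
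$X^3\mathcal S$ has trace $3$, so it is conjugate to $XY$. Lemma~\ref{chain} with $k=3$ gives the claim.
\end{Proof}

We can now answer the question stated in the Introduction.

\begin{corollary}
The map from the graph of cyclic words to the Ghys graph is not a coarse embedding. Every ball of radius $3$
centred at a suspension $\Phi_A$, $A\in\HH$, contains the images of arbitrarily long words. The ball of radius $7$
centred at the cat map contains the images of words with arbitrarily many syllables.
\end{corollary}

\begin{Proof}
The distance between two words is at least the difference of their lengths. For a word $A$ we have
$\dist(A,X^nA)\leq3$ for all $n\geq1$, by Theorem~\ref{main}. The words $(XY)^n$ are symmetric matrices, so
$\dist((XY)^n,XY)\leq7$ by Theorem~\ref{sym}.
\end{Proof}

In particular all the finite cyclic covers $\Phi_{(XY)^n}$ of the cat flow can be obtained from it by surgery on at
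most seven periodic orbits. We do not know whether Theorem~\ref{unip} has a converse, that is, whether $\dist(A,XY)$
is comparable to the least number of unipotent factors of $\pm A$.

\end{document}
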